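# Exact Implementation of Optimal Lotteries over Networks via Link Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phade and Anantharam showed that lotteries can raise the welfare of prospect-theoretic users of a network, but that the problem of finding the best lottery has a duality gap and is NP-hard. We prove that the gap is exactly zero in every finite network in which no user is large, where size is measured by a volume ratio. The threshold is a universal constant, independent of the number of users, the number of links and the route lengths. One price per link then implements the optimal lottery, with every capacity respected in every outcome. This follows from a dimension-free theorem on coupling heterogeneous random vectors so that their sum is constant. In an arbitrary network with $m$ links, all but $O(m)$ users can be served exactly, provided the lotteries are uniformly smooth. Under a leverage condition, a lottery arbitrarily close to the optimal one can be computed in polynomial time.

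## 1 Introduction

We study the allocation of throughput to users who overweight small probabilities. Kelly [12] showed that link prices decentralize the best deterministic allocation. Phade and Anantharam [16] observed that users described by cumulative prospect theory (CPT) [23] can do better with lotteries, and asked whether a market can implement the best lottery. They gave such a market when the coupling between the users' lotteries is fixed in advance. Optimizing the coupling, however, is NP-hard and creates a duality gap. They traced the gap to the difference between respecting capacities in expectation and respecting them in every outcome. This leaves two questions: (i) *When can lotteries that users choose separately, at link prices, be drawn together without ever overloading a link?* (ii) *Can the joint draw be computed?*

With a continuum of agents, as in Prescott and Townsend [17], feasibility in expectation suffices. With finitely many agents, Shapley–Folkman arguments give approximate results (Starr [21], Aubin and Ekeland [2]). Budish, Che, Kojima and Milgrom [4] implement expected assignments exactly under specially structured constraints, but a CPT user cares about her entire distribution. For rank-dependent agents sharing one good, Jin, Xia and Zhou [10] give sufficient conditions for equilibrium using comonotone allocations, and Lauzier, Lin, Wakker and Wang [13] study gambling among agents with identical preferences.

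Question (i) is a problem of *joint mixability*, which asks whether given distributions can be coupled to have a constant sum. On the line, Wang and Wang [24] settle the case of monotone densities. Puccetti, Wang and Wang [18] show that $n$ copies of a density on $[0,1]$ that is at least $3/n$ are mixable. With many linear constraints and Gaussian marginals, leverage scores below $1/2$ suffice, by a theorem of Saunderson et al. [20]. For general laws in higher dimensions much less is known; see the survey [25].

We prove a mixability theorem for heterogeneous laws in $\mathbb R^m$, with a constant that does not depend on $m$. The laws may have atoms and gaps, and no two users need share a route or a preference. The proof builds on the method by which Guo, Fang and Lu [8] settled the Komlós conjecture, in the form given by Karingula and Lovett [11]. That method rounds with a small error. We remove the error entirely, while giving every user exactly her prescribed distribution.

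Section 2 sets up the model and defines the size of a user. Section 3 gives the market result, Theorem 3.2. Section 4 proves the mixability theorem behind it, Theorem 4.1, and shows that the threshold is optimal up to a constant factor. Section 5 treats networks with large users, and Section 6 addresses question (ii). Section 7 lists what remains open. The lemmas are proved in Appendix A.

## 2 Model

There are $m$ links, with capacities $c\in(0,\infty)^m$, and $n$ users. The route of user $i$ has incidence vector $a_i\in\{0,1\}^m\setminus\{0\}$, and her throughput cannot exceed an access limit $b_i>0$. A *lottery* for her is a probability measure $\mu_i$ on $[0,b_i]$, whose mean we denote by $\bar x_i$. If $z$ is the nonincreasing quantile function of a lottery $\mu$, its value is

$$V_i(\mu)=\int_0^1 v_i(z(p))\,dw_i(p)=v_i(0)+\int_0^{b_i}w_i\big(\mu((x,b_i])\big)\,dv_i(x).\tag{1}$$

The value function $v_i$ is continuous, concave and strictly increasing. The weighting function $w_i$ is an increasing homeomorphism of $[0,1]$.

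The *system problem* SYS is to choose a random vector $X\in\prod_i[0,b_i]$ so as to

$$\text{maximize }\sum_iV_i(\operatorname{Law}X_i)\quad\text{subject to}\quad\sum_iX_ia_i\le c\ \text{ almost surely.}$$

The *average problem* SYS_AVG requires only $\sum_i\bar x_ia_i\le c$. We write $W\le W_{\rm avg}$ for their values and call $W_{\rm avg}-W$ the *duality gap*, following its identification in [16].

When $b_i$ is at least the smallest capacity on route $i$, the access limits do not restrict SYS. It is then the problem of [16], except that [16] uses $k$ equally likely outcomes. By (1), each $V_i$ is weakly continuous. Hence $W$ is attained, and empirical approximation shows that it is the limit of the $k$-outcome values as $k\to\infty$.

We now define the size of a user. Her *range* $\ell_i$ is the diameter of the support of $\mu_i$. Choose a *uniform component* of her lottery,

$$\mu_i\ge\kappa_i\operatorname{Unif}[o_i-d_i,o_i+d_i],$$

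and call $s_i=\kappa_id_i$ her *flexibility*. Any choice is allowed, including $\kappa_i=d_i=0$. Choose also a vector of spare capacities $0\le\sigma\le c-\sum_i\bar x_ia_i$, and form the zonotope

$$Z=\sum_is_i[-a_i,a_i]+\prod_j[-\sigma_j,\sigma_j].$$

For a compact convex set $K=-K$ and $y\in\operatorname{span}K$, put

$$\|y\|_K=\frac{\operatorname{vol}(K+[0,y])}{\operatorname{vol}K}-1,\tag{2}$$

with volumes taken in $\operatorname{span}K$. Outside the span, put $\|y\|_K=\infty$. By Fubini's theorem, $\|ty\|_{RK}=|t|\,\|y\|_K/R$ for $R>0$. The *size* of user $i$ is

$$\varphi_i=\|\ell_ia_i\|_Z,$$

and she is *small* if $\varphi_i\le\varphi^*:=10^{-6}$.

On a single full link, $\varphi_i=\ell_i/(2\sum_js_j)$. In general, $\operatorname{vol}Z$ is a homogeneous polynomial in $(s,\sigma)$ of degree at most $m$, with nonnegative coefficients. By (2) and Euler's identity, for the users with $s_i>0$,

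$$s_i\frac{\partial\log\operatorname{vol}Z}{\partial s_i}=2\|s_ia_i\|_Z,\qquad\sum_i2\|s_ia_i\|_Z\le m.\tag{3}$$

So if $s_i\ge\eta\ell_i$ for all $i$, the average size is at most $m/(2\eta n)$. When all users have the same size, $n=O(m/\eta)$ users are enough to make everyone small, even if all routes are different.

## 3 Equilibrium

An *average equilibrium* consists of link prices $\lambda\in\mathbb R^m_+$ and lotteries $(\mu_i)$ such that

- (a) each $\mu_i$ maximizes $V_i(\mu)-\langle a_i,\lambda\rangle\int x\,d\mu$;
- (b) $\sum_i\bar x_ia_i\le c$, with equality on every link with $\lambda_j>0$.

Summing (a) over the users shows that these lotteries solve SYS_AVG. It also shows that every solution of SYS_AVG satisfies (a) at the same prices.

Let $\omega_i$ be the right derivative of the least concave majorant of $w_i$. The demand formula in the next lemma is a special case of one due to Xia and Zhou [26].

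**Lemma 3.1.** *Suppose each $v_i$ is strictly concave. Then an average equilibrium exists. At route price $\rho\ge0$, user $i$ demands a unique lottery, with quantile function*

$$z_i(p)=\operatorname*{argmax}_{0\le x\le b_i}\ \{\omega_i(p)v_i(x)-\rho x\}.\tag{4}$$

*Suppose also that $w_i$ is $C^2$ on $(0,1)$, and that $v_i$ is $C^2$ on $(0,b_i)$ with $v_i''<0$. Then this lottery is either deterministic or has a uniform component centered at its mean with $s_i>0$.*

Flexibility is therefore automatic for smooth preferences, including those of [23]. Our main result on markets is the following.

**Theorem 3.2.** *Let $(\mu_i)$ satisfy $\sum_i\bar x_ia_i\le c$, and suppose every user is small. Then there is a random vector $X$ with*

$$X_i\sim\mu_i\ \text{ for all }i,\qquad\sum_iX_ia_i\le c\ \text{ almost surely.}$$

*Consequently, for arbitrary functionals $V_i$ of the lotteries:*

1. *If $(\mu_i)$ solves SYS_AVG, then $X$ solves SYS and the duality gap is zero.*
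2. *If $(\lambda,(\mu_i))$ is an average equilibrium, then $X$ solves SYS, gives each user the lottery she demands at the prices $\lambda$, and almost surely fills every link with a positive price.*

*Proof.* Let $\nu_i$ be the image of $\mu_i$ under $x\mapsto xa_i$. For each link $j$, add $N$ copies of the uniform law on the segment $[0,2\sigma_je_j/N]$. The zonotope that Theorem 4.1 below associates with this collection is $Z$, whatever $N$ is. The original laws satisfy the hypothesis of that theorem by assumption, and the added laws satisfy it when $N$ is large.

So there is a coupling whose sum is the constant $\sum_i\bar x_ia_i+\sigma\le c$. The added vectors are nonnegative, and deleting them gives $X$. Statement 1 follows from $W\le W_{\rm avg}$. For statement 2, a load that never exceeds $c_j$ and has mean $c_j$ equals $c_j$ almost surely. ∎

Because the functionals are arbitrary, the theorem also applies to CPT with reference points and loss aversion. In the next example the optimum has a closed form.

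**Example 3.3.** Let $v_i(x)=\gamma_ix^\beta$, with $\gamma_i>0$ and $0<\beta<1$. Let the users share a weighting function $w\in C^2[0,1]$ with $w(p)>p$ for some $p$, so that $\omega$ is bounded and nonconstant. Take the access limits large enough not to bind. Let $x$ be Kelly's optimal deterministic allocation, with prices $\lambda^{\rm det}$ and welfare $W_{\rm det}$. Put

$$q=\frac1{1-\beta},\qquad G=\Big(\int_0^1\omega^q\Big)^{1/q}>1.$$

By (4), the demand at prices $G\lambda^{\rm det}$ is $z_i=x_i(\omega/G)^q$. It has mean $x_i$ and value $G\gamma_ix_i^\beta$, so $W_{\rm avg}=GW_{\rm det}$.

These lotteries are rescalings of one another, so we may take $s_i=\eta\ell_i$ with $\eta=\eta(\beta,w)>0$. With $\sigma=0$, (3) gives $\varphi_i=\pi_i/(2\eta)$, where

$$\pi_i=x_i\frac{\partial}{\partial x_i}\log\operatorname{vol}\sum_jx_j[-a_j,a_j].$$

On a single link, $\pi_i$ is the market share $x_i/c$. On any network with $\max_i\pi_i\le2\eta\varphi^*$, the best lottery thus multiplies the deterministic welfare by exactly $G$. It is implemented by Kelly's prices multiplied by $G$.

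## 4 Joint mixability and duality gap

**Theorem 4.1.** *Let $\nu_1,\dots,\nu_n$ be compactly supported probability measures on $\mathbb R^m$. Suppose $\nu_i\ge\kappa_iU_i$, where $\kappa_i\ge0$ and $U_i$ is uniform on a segment $[o_i-u_i,o_i+u_i]$. Put $Z=\sum_i\kappa_i[-u_i,u_i]$. If*

$$\|y-y'\|_Z\le\varphi^*\quad\text{for all }i\text{ and all }y,y'\in\operatorname{supp}\nu_i,$$

*then there are random vectors $Y_i\sim\nu_i$ whose sum is almost surely constant.*

In the proof, a random set of *active* users sits on the uniform components and absorbs the rounding error of all the others. This requires a rounding in which, in every outcome, the error is small and the active users generate a large zonotope. The next two lemmas provide it. We write $h_K(\theta)=\max_{y\in K}\langle y,\theta\rangle$.

**Lemma 4.2.** *Let $K=-K$ be compact and convex, and let $\|\zeta_t\|_K,\|u_t\|_K\le\delta\le10^{-3}$ for $t=1,\dots,N$. There are signs $\chi_t\in\{-1,1\}$ such that $\sum_t\chi_t\zeta_t\in K$ and, for every $\theta$,*

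$$\Big|\sum_t\chi_t|\langle u_t,\theta\rangle|\Big|\le h_K(\theta)+420\,\delta\sum_t|\langle u_t,\theta\rangle|.$$

The first conclusion alone is due to [8]. The second is a Kadison–Singer type statement for zonotopes. It is related to the weighted sparsifiers of Reis and Rothvoss [19], and to the spectral consequences of [8] found by Akbas and Sra [1] and Ercan [7].

**Lemma 4.3.** *Let $Z=\sum_i\kappa_i[-u_i,u_i]$, with $\|u_i\|_Z\le\varphi^*$ for all $i$. Give each $i$ a distribution on finitely many states, one of which is called active and has probability $\kappa_i/4$. Let each state carry a vector, and suppose any two vectors of the same user differ by at most $\varphi^*$ in $\|\cdot\|_Z$. Then the states can be coupled so that the selected vectors $Y_i^0$ and the set $S$ of active users always satisfy*

$$\sum_i(Y_i^0-\mathbb EY_i^0)\in\tfrac1{100}Z,\qquad\tfrac1{10}Z\subseteq\sum_{i\in S}[-u_i,u_i].\tag{5}$$

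*Proof of Theorem 4.1.* When $\kappa_i=0$, take $u_i=0$ and $o_i\in\operatorname{supp}\nu_i$. Then every segment lies in the corresponding support, so $\|u_i\|_Z\le\varphi^*$. Let $\bar y_i$ be the mean of $\nu_i$, and let

$$\Omega=\Big\{y\in\prod_i\operatorname{supp}\nu_i:\ \sum_iy_i=\sum_i\bar y_i\Big\}.$$

The tuples of marginals of probability measures on $\Omega$ form a convex, weak\* compact set. By the Hahn–Banach theorem, as in Strassen [22], this set contains $(\nu_i)$ provided that, for all continuous functions $g_i$ on $\operatorname{supp}\nu_i$, there is a random $Y\in\Omega$ with

$$\sum_i\mathbb Eg_i(Y_i)\ge\sum_i\int g_i\,d\nu_i.\tag{6}$$

We fix the $g_i$ and construct such a $Y$.

*Step 1: affine majorants.* Put $p_i=\kappa_i/4$. The probability measure $(\nu_i-p_iU_i)/(1-p_i)$ has the same support as $\nu_i$. Its mean $y_i'$ therefore lies in the relative interior of the convex hull of that support. So the concave envelope of $g_i$ has a supporting affine function $L_i$ at $y_i'$. By Carathéodory's theorem, the envelope at $y_i'$ equals $\int g_i\,d\tau_i$ for some finitely supported law $\tau_i$ on $\operatorname{supp}\nu_i$ with mean $y_i'$. Thus

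$$L_i\ge g_i\ \text{ on }\operatorname{supp}\nu_i,\qquad L_i=g_i\ \text{ on }\operatorname{supp}\tau_i.\tag{7}$$

*Step 2: a favorable shift.* Define

$$T=\Big\{t\in[-\tfrac1{10},\tfrac1{10}]^n:\ \sum_ip_it_iu_i=0\Big\},\qquad\Lambda(t)=\sum_ip_it_i\langle\nabla L_i,u_i\rangle.$$

Let $t^*$ maximize $\Lambda$ on $T$. Since $T=-T$,

$$\Lambda(t^*)+\Lambda(t)\ge0\quad\text{for all }t\in T.\tag{8}$$

This shift will pay for the bias introduced in the next step.

*Step 3: rounding and absorption.* Give user $i$ an active state with probability $p_i$ and vector $o_i+t_i^*u_i$. Her other states are the atoms of $\tau_i$, with their probabilities multiplied by $1-p_i$. Couple the states by Lemma 4.3. Then $\mathbb EY_i^0=\bar y_i+p_it_i^*u_i$, so $\sum_i\mathbb EY_i^0=\sum_i\bar y_i$.

Fix one of the finitely many outcomes. By (5), there are $t_i\in[-\frac1{10},\frac1{10}]$, for $i\in S$, with

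$$\sum_i(Y_i^0-\mathbb EY_i^0)+\sum_{i\in S}t_iu_i=0.\tag{9}$$

Lemma 4.2 with $K=Z/100$ gives signs with $\sum_{i\in S}\chi_iu_i\in Z/100$. By (5), this sum can also be cancelled using coefficients of size at most $1/10$. Hence there are numbers $\alpha_i$ with

$$\sum_{i\in S}\alpha_iu_i=0,\qquad\tfrac9{10}\le|\alpha_i|\le\tfrac{11}{10}.$$

Let $\xi$ be uniform on $[-\frac12,\frac12]$ and independent of the states. Set

$$Y_i=o_i+(t_i^*+t_i+\xi\alpha_i)u_i\quad(i\in S),\qquad Y_i=Y_i^0\quad(i\notin S).$$

The coefficient of $u_i$ is at most $3/4$ in absolute value. Together with (9), this shows that $Y\in\Omega$.

*Step 4: the nonlinear part.* Given the states, the coefficient of an active user is uniform on an interval of length at least $9/10$ inside $[-1,1]$. Therefore

$$\mathbb P(i\in S,\ Y_i\in\cdot\,)\le\tfrac{20}9\,p_iU_i\le\nu_i.$$

By (7), $(L_i-g_i)(Y_i)$ is nonnegative and vanishes when $i\notin S$. It follows that

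$$\mathbb E(L_i-g_i)(Y_i)\le\int(L_i-g_i)\,d\nu_i.\tag{10}$$

*Step 5: the affine part.* Put $\bar t_i=\mathbb E[t_i\mid i\in S]$, or $\bar t_i=0$ if $p_i=0$. Taking expectations in (9) shows that $\bar t\in T$. Since $\mathbb EY_i=\bar y_i+p_i(t_i^*+\bar t_i)u_i$, inequality (8) gives

$$\sum_i\mathbb EL_i(Y_i)-\sum_i\int L_i\,d\nu_i=\Lambda(t^*)+\Lambda(\bar t)\ge0.$$

Combining this with (10) proves (6). ∎

The constant $\varphi^*$ cannot be replaced by any number larger than $1$, even on a single link.

**Example 4.4.** Let $n$ be odd, and let $n$ users with $b_i=1$ share a link of capacity $n/2$. Let $z$ be the nonincreasing quantile function of

$$\mu=\tfrac{1-\kappa}2(\delta_0+\delta_1)+\kappa\operatorname{Unif}[0,1].$$

Take $v_i(x)=\log(1+x)$ and $w_i(p)=\frac23\int_0^p(1+z)$. By (4), every user demands $\mu$ at price $2/3$, and this is the unique solution of SYS_AVG. Each user has size $1/(n\kappa)$.

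A feasible coupling would have load $n/2$ almost surely, which is not an integer. But if $n\kappa<1$, then with positive probability every throughput is $0$ or $1$. So the duality gap is positive whenever the size exceeds $1$. The case $\kappa=0$ shows that a large population alone does not close the gap.

## 5 Networks with large users

When some users are large, it is enough to shrink the lotteries of a few of them. The argument is a volume analogue of the reweighting of leverage scores in [5].

**Theorem 5.1.** *Consider any network with $m$ links, and lotteries with $s_i\ge\eta\ell_i$ for all $i$, where $\eta>0$. There are numbers $t_i\in[0,1]$, all but at most $m/(2\eta\varphi^*)$ of which equal $1$, and a coupling $X_i\sim\mu_i$, such that the throughputs $\bar x_i+t_i(X_i-\bar x_i)$ put a constant load on every link.*

*Proof.* Set aside the deterministic users, and reduce the $\kappa_i$ so that $s_i=\eta\ell_i$. For $\gamma>0$ and $t\in(0,1]^n$, put

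$$Z(t)=[-\gamma,\gamma]^m+\sum_it_is_i[-a_i,a_i],\qquad F(t)=\log\operatorname{vol}Z(t)-2\eta\varphi^*\sum_i\log t_i,$$

and let $\varphi_i(t)=\|t_i\ell_ia_i\|_{Z(t)}$. Since $F\to\infty$ when any $t_i\to0$, the function $F$ has a minimizer $t$. By (3),

$$t_i\,\partial_iF=2\eta\,(\varphi_i(t)-\varphi^*).$$

At the minimizer, therefore, $\varphi_i(t)\le\varphi^*$, with equality whenever $t_i<1$. Since $\sum_i2\eta\varphi_i(t)\le m$, at most $m/(2\eta\varphi^*)$ coordinates of $t$ are below $1$.

Apply Theorem 4.1 to the laws of the vectors $t_i(X_i-\bar x_i)a_i$, together with $N$ uniform laws on $[-\gamma e_j/N,\gamma e_j/N]$ for each $j$, with $N$ large. This gives a coupling $X_i\sim\mu_i$ with

$$\Big\|\sum_it_i(X_i-\bar x_i)a_i\Big\|_\infty\le\gamma.$$

Let $\gamma\to0$ along a sequence on which $t$ converges and the couplings converge weakly. In the limit the sum vanishes almost surely, and the bound on the number of coordinates below $1$ persists. ∎

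At an average equilibrium, an exceptional user keeps her mean throughput and her payment. Since (1) is concave in $z$, she is at least as well off as with $\bar x_i$ for certain. Disjoint copies of Example 4.4 show that $m$ exceptions can be necessary.

## 6 Computing the lottery

Theorem 4.1 is an existence result. When the uniform components are centered at the means, as in Lemma 3.1, a matrix condition makes the argument efficient.

We use the algorithmic Komlós theorem of Guo, Fang and Lu [9], with the constant of Li [14]: *given vectors of Euclidean norm at most $1$, one can find, in polynomially many arithmetic operations, a signed sum of $\ell_\infty$ norm at most $99$.*

We count real arithmetic operations and biased coin tosses. Let $I_i$ be the smallest interval containing the support of $\mu_i$. The algorithm is given $I_i$, $\kappa_i$ and $d_i$, and may integrate piecewise linear functions against $\mu_i$.

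**Theorem 6.1.** *Suppose that $o_i=\bar x_i$ and*

$$\ell_i^2a_ia_i^{\mathsf T}\preceq4000^{-2}\sum_j\kappa_jd_j^2a_ja_j^{\mathsf T}\quad\text{for all }i.\tag{11}$$

*For $0<\varepsilon<1$, a randomized algorithm with expected cost $\operatorname{poly}(n,m,1/\varepsilon)$ finds $k=O(n/\varepsilon^3)$ allocations in $\prod_iI_i$, each with load exactly $\sum_i\bar x_ia_i$. If one of them is chosen uniformly at random, the law of user $i$'s throughput is within Wasserstein distance $\varepsilon\ell_i$ of $\mu_i$.*

Letting $\varepsilon\to0$ shows that these hypotheses can replace smallness in Theorem 3.2. The active users are now chosen by a one-sided, unweighted variant of the online sampling of Cohen, Musco and Pachocki [6].

**Lemma 6.2.** *Let $\sum_i\kappa_iu_iu_i^{\mathsf T}=I$, with $\kappa_i\in[0,1]$ and $|u_i|\le1/4$. One can sample in polynomial time a set $S$ such that $\mathbb P(i\in S)\le\kappa_i/4$ for all $i$, and always $\sum_{i\in S}u_iu_i^{\mathsf T}\succeq I/16$.*

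*Proof of Theorem 6.1.* Set aside the deterministic users and put $u_i=d_ia_i$. Work in the range of $\sum_i\kappa_iu_iu_i^{\mathsf T}$, in coordinates in which this matrix is the identity. By (11), $|u_i|\le|\ell_ia_i|\le1/4000$.

Given piecewise linear functions $g_i$ on $I_i$, we first sample an allocation $X$ that has the required load and satisfies

$$\mathbb Eg_i(X_i)\ge\int g_i\,d\mu_i\quad\text{for all }i.\tag{12}$$

From the concave envelope of $g_i$, compute an affine $L_i\ge g_i$ and a law $\tau_i$ with mean $\bar x_i$, supported on at most two points at which $L_i=g_i$. Draw $S$ by Lemma 6.2. Put $M=\sum_{i\in S}u_iu_i^{\mathsf T}$ and $By=(u_i^{\mathsf T}M^{-1}y)_{i\in S}$. Then

$$\sum_{i\in S}(By)_iu_i=y,\qquad|By|^2=y^{\mathsf T}M^{-1}y\le16|y|^2.$$

In particular, $|B(\ell_ia_i)|\le10^{-3}$.

For $i\notin S$, sample $X_i\sim\tau_i$ in two stages. First round the two probabilities of $\tau_i$, without bias, to adjacent multiples of $2^{-H}$, where $H=\lceil\log_2n\rceil$. Then remove the binary digits $r=H,\dots,1$ as in the proof of Lemma 4.3, obtaining the signs by applying the Komlós algorithm to the images under $B$ of the difference vectors. Given $S$, the error $y=\sum_{i\notin S}(X_i-\bar x_i)a_i$ has mean zero, and

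$$\|By\|_\infty\le10^{-3}\Big(n2^{-H}+99\sum_{r\ge1}2^{-r}\Big)\le\tfrac1{10}.$$

Next find signs $(\chi_i)_{i\in S}$ with $\|B\sum_{i\in S}\chi_iu_i\|_\infty\le1/10$, and put $\alpha=\chi-B\sum_{i\in S}\chi_iu_i$. With $\xi$ independent and uniform on $[-\frac12,\frac12]$, set

$$X_i=\bar x_i+d_i\big(\xi\alpha_i-(By)_i\big)\qquad(i\in S).$$

The load is exactly $\sum_i\bar x_ia_i$, and $\mathbb EX_i=\bar x_i$ for all $i$. Step 4 of the proof of Theorem 4.1 applies unchanged and gives (12).

We now use Blackwell's approachability argument [3]. Divide each $I_i$ into $N=\lceil4/\varepsilon\rceil$ equal parts, and let $\psi_{i0},\dots,\psi_{iN}$ be the hat functions of this grid. Put

$$\Psi(X)=\Big(\psi_{ij}(X_i)-\int\psi_{ij}\,d\mu_i\Big)_{i,j},$$

so that $|\Psi(X)|^2\le2n$. Start with $R=0$ and repeat the following $k=\lceil16n(N+1)/\varepsilon^2\rceil$ times: sample $X$ using $g_i=-\sum_jR_{ij}\psi_{ij}$, and add $\Psi(X)$ to $R$.

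By (12), $\mathbb E[\langle R,\Psi(X)\rangle\mid R]\le0$ in each round. Hence $\mathbb E|R|^2\le2nk$ at the end. With probability at least $1/2$ we have $|R|^2\le4nk$; otherwise we restart.

A $1$-Lipschitz function on $I_i$ that vanishes at an endpoint is bounded by $\ell_i$ and lies within $\ell_i/N$ of its interpolant on the grid. So its empirical mean differs from its $\mu_i$-mean by at most

$$2\ell_i/N+\ell_i\sqrt{N+1}\,|R|/k\le\varepsilon\ell_i.\qquad∎$$

## 7 Conclusions and Future Work

When no user is large, hard capacity constraints cost nothing. Link prices determine each user's lottery, and the network can always couple the results. This answers the implementation question of [16] for such networks, with finitely many users and no approximation error.

Our constants are far too conservative for practical use. The best threshold lies between $10^{-6}$ and $1$, and it would be useful to determine it. For weighting functions with infinite slope at zero, the top prize equals the access limit, so smallness requires access limits well below the shared capacities. With non-concave value functions Theorem 3.2 still holds, but an average equilibrium need not exist. We do not know whether Theorem 4.1 can be made efficient in full generality, and we have not considered users who anticipate their effect on prices.

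## A Proofs

*Proof of Lemma 3.1.* Drop the index $i$, and let $w^*$ be the least concave majorant of $w$. Replacing $w$ by $w^*$ in (1) gives

$$V(\mu)\le\int_0^1\omega(p)v(z(p))\,dp.$$

The function (4) is nonincreasing, and it is the unique pointwise maximizer of $\omega v(z)-\rho z$. It is constant on each component of $\{w^*>w\}$, because $\omega$ is. Its tail probabilities therefore avoid these components, so it attains equality in the display. This proves (4) and uniqueness.

User $i$'s maximal surplus $S_i(\rho)$ is at least $v_i(0)$. It is differentiable, with derivative minus her mean demand, because (4) is bounded and continuous in $\rho$. Since $c>0$, the function $\langle c,\lambda\rangle+\sum_iS_i(\langle a_i,\lambda\rangle)$ attains its minimum on $\mathbb R^m_+$. The first-order conditions there are (b).

Now assume smoothness. On $(0,1)$, we have $\omega=w'$ where $w^*=w$, and $\omega$ is locally constant elsewhere. Comparing the first and last contact points in an interval shows that $\omega$ is locally Lipschitz. It is positive, because $w^*<1$ on $[0,1)$. Hence $z$ is continuous.

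If $z$ is not constant, choose $p<p'$ with $b>z(p)>\bar x>z(p')>0$. On $[p,p']$, the function $z=(v')^{-1}(\rho/\omega)$ is Lipschitz, say with constant $C$. So $\mu$ dominates $1/C$ times Lebesgue measure on $[z(p'),z(p)]$, which is a neighborhood of $\bar x$. ∎

For the next two proofs, let $f$ be a probability density of bounded support on $\mathbb R^a\times\mathbb Z^b$, and write

$$\Delta(f,y)=\tfrac12\|f(\cdot+y)-f\|_1.$$

This quantity is subadditive in $y$, and also over the factors of a product density.

Given shifts $y_1,\dots,y_r$ with sum zero and integer labels $j_1<\dots<j_r$, we *sort* $f$ as follows. Let $f'(x,j_l)$ be the $l$-th smallest of the numbers $f(x+y_1)/r,\dots,f(x+y_r)/r$, and let $f'$ vanish at other labels. Then $f'$ is a density with one more coordinate, and the old coordinates keep their mean. Sorting two lists does not increase their $\ell_1$ distance, so

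$$\Delta(f',(y,0))\le\Delta(f,y).\tag{13}$$

The following lemma and its proof are due to Karingula and Lovett [11], who state it for finitely supported laws.

**Lemma A.1.** *If $\Delta(f,6y_t)\le1/3$ for $t=1,\dots,N$, then there are signs with $\operatorname{mean}(f)+\sum_t\chi_ty_t\in\operatorname{conv}\{f>0\}$.*

*Proof.* We induct on $N$, in all dimensions at once. For $N=0$, the mean of a law concentrated on a convex set lies in that set.

For $N\ge1$, sort $f$ with shifts $\pm3y_N$ and labels $0,1$. Label $0$ has mass $q=(1-\Delta(f,6y_N))/2\ge1/3$. By (13) and induction, there is a point $x^*=\operatorname{mean}(f)+\sum_{t<N}\chi_ty_t$ such that $(x^*,1-q)$ is a convex combination of points where $f'>0$. In this combination, label $0$ has weight $q$.

A point with label $1$ can be moved into $\{f>0\}$ by at least one of the shifts $\pm3y_N$. A point with label $0$ can be moved there by either shift. The moves of the first kind add $\vartheta y_N$ to the combination, for some $|\vartheta|\le3(1-q)\le2$. By splitting weights, the moves of the second kind can add any multiple of $y_N$ with coefficient in $[-1,1]$. Choose $\chi_N\in\{-1,1\}$ with $|\chi_N-\vartheta|\le1$. ∎

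*Proof of Lemma 4.2.* Work in $\operatorname{span}K$, and let $f_0$ be the uniform density on $K$. By (2), $\Delta(f_0,y)\le\|y\|_K$. For $t=1,\dots,N$, obtain $f_t$ by sorting $f_{t-1}$ with the $41$ shifts $(su_t,0)$, $s=-20,\dots,20$, and the labels $-20,\dots,20$. We need three properties of $f_N$.

*Support.* We claim that $f_t(x,j_1,\dots,j_t)>0$ implies

$$\langle x,\theta\rangle\le h_K(\theta)+\sum_{r\le t}j_r|\langle u_r,\theta\rangle|\quad\text{for all }\theta.$$

This holds for $t=0$. For the inductive step, at least $21-j_t$ values of $s$ satisfy $f_{t-1}(x+su_t,j_1,\dots,j_{t-1})>0$. The largest is at least $-j_t$, and the smallest is at most $j_t$. For one of these two, $-s\langle u_t,\theta\rangle\le j_t|\langle u_t,\theta\rangle|$, which proves the claim.

Adding the inequalities for $\theta$ and $-\theta$ gives, wherever $f_N>0$,

$$h_K(\theta)+\sum_tj_t|\langle u_t,\theta\rangle|\ge0.\tag{14}$$

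*Mean.* Let $q_{-20}\le\dots\le q_{20}$ be the probabilities of the values of the $t$-th label. The range of a list is at most the sum of its absolute successive differences. So (13) gives $q_{20}-q_{-20}\le\frac{40}{41}\cdot2\delta\le2\delta$. The mean of this label is therefore

$$\bar j_t=\sum_{j=1}^{20}j(q_j-q_{-j})\le420\,\delta.$$

*Shifts.* Let $e_t$ be the unit shift of the $t$-th label. The density $f_t$ is nondecreasing in that label on $\{-20,\dots,20\}$ and vanishes outside. Hence

$$\Delta(f_N,e_t)\le\Delta(f_t,e_t)=q_{20}\le\tfrac1{41}+2\delta.$$

Now consider the product $f=f_0\otimes f_N\otimes f_N$ and the vectors $y_t=(\zeta_t,e_t,-e_t)$. We have

$$\Delta(f,6y_t)\le6\delta+12\big(\tfrac1{41}+2\delta\big)<\tfrac13.$$

Take the signs from Lemma A.1. The first factor gives $\sum_t\chi_t\zeta_t\in K$. The other two show that (14) holds with $j_t=\bar j_t+\chi_t$ and with $j_t=\bar j_t-\chi_t$. Together with $\bar j_t\le420\delta$, these are the required inequalities. ∎

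*Proof of Lemma 4.3.* We round one binary digit at a time, as in [15]. Suppose first that all probabilities are multiples of $2^{-H}$. Let

$$G(\theta)=\sum_i(\text{current probability that }i\text{ is active})\cdot|\langle u_i,\theta\rangle|.$$

At the start of stage $r=H,\dots,1$, all probabilities are multiples of $2^{-r}$. Each user has an even number of states whose probability is an odd multiple of $2^{-r}$. Pair these states, putting an active state first in its pair. For a pair $t$ belonging to user $i$, let $\zeta_t$ be the first vector minus the second. Let $u_t'=u_i$ if the first state is active, and $u_t'=0$ otherwise.

Apply Lemma 4.2 to the vectors $\zeta_t,u_t'$ with

$$K=\frac{2^{r/2}}{250}\,Z,\qquad\delta_r=250\cdot2^{-r/2}\varphi^*,$$

and multiply all the signs by one fair random sign. In each pair, transfer probability $\chi_t2^{-r}$ from the second state to the first. All probabilities become multiples of $2^{1-r}$, remain in $[0,1]$, and keep their expectations. After the last stage, each user has a single state, with the required law.

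In stage $r$, the sum of the users' current mean vectors changes by an element of $2^{-r/2}Z/250$. Since $2^{-r}\sum_t|\langle u_t',\theta\rangle|\le G(\theta)$, we also have

$$G_{\rm new}\ge(1-420\delta_r)\,G-2^{-r/2}h_Z/250.$$

Now $\sum_{r\ge1}2^{-r/2}<5/2$ and $\sum_r420\delta_r<1/2$. So the total change in the sum lies in $Z/100$, and

$$G_{\rm final}\ge\tfrac12G_{\rm initial}-\tfrac1{100}h_Z.$$

For general probabilities, approximate them by dyadic ones while keeping $Z$ fixed, and pass to a convergent subsequence of couplings. There are finitely many outcomes and both conditions are closed, so both persist.

Finally, $G_{\rm initial}=h_Z/4$, and $G_{\rm final}$ is the support function of $\sum_{i\in S}[-u_i,u_i]$. Since $\frac18-\frac1{100}\ge\frac1{10}$, (5) follows. ∎

*Proof of Lemma 6.2.* Put $k_i=\kappa_i/8$ and $A_0=I/16$. For $i=1,\dots,n$, let $\tau=u_i^{\mathsf T}A_{i-1}^{-1}u_i$, and include $i$ in $S$ with probability

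$$P=\min\{1,\ k_i(1+(1-k_i)\tau)\}.$$

Set $\zeta=\mathbf 1_{i\in S}-k_i$ and $A_i=A_{i-1}+\zeta u_iu_i^{\mathsf T}$.

If $P<1$, then $1-P=(1-k_i)(1-k_i\tau)$, so $k_i\tau<1$. Hence $A_i$ is positive definite in every case. By the Sherman–Morrison formula,

$$A_i^{-1}=A_{i-1}^{-1}-\frac{\zeta}{1+\zeta\tau}\,A_{i-1}^{-1}u_iu_i^{\mathsf T}A_{i-1}^{-1}.$$

If $P<1$, the conditional mean of $\zeta/(1+\zeta\tau)$ is $k_i(1-k_i)-k_i(1-k_i)=0$. If $P=1$, it is positive. Therefore $\mathbb EA_i^{-1}\preceq16I$ for all $i$.

This gives $\mathbb E\tau\le1$ at every step, and so $\mathbb P(i\in S)\le2k_i=\kappa_i/4$. Finally, $A_n\succ0$ gives $\sum_{i\in S}u_iu_i^{\mathsf T}\succeq I/8-I/16=I/16$. ∎
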